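\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Leb}{Leb}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}[1]{\mathbf{O}^{(#1)}}
\newcommand{\bF}[1]{\mathbf{F}^{(#1)}}
\newcommand{\step}[1]{\medskip\noindent{\tiny$\blacksquare$}\ \textbf{#1}\ }

\title{Dispersion models on a circle: a short proof of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masses fall one after the other at independent uniform points of the unit
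circle, and each spreads, by a local and possibly random rule, until it has
covered an equal length of free space. Marckert and Varin showed that the law
of the covered set depends neither on the rule nor on the order of the masses,
that its number of components is a Markov chain with shifted binomial
marginals, and that the gaps are Dirichlet distributed.

We give a short, self-contained proof of their whole theorem. One induction
shows that the components stay uniformly placed, and that a mass $m$ spreading
in a free space of length $R$ absorbs each other component independently with
probability $m/R$. The rule is eliminated by integrating one identity in two
ways.
\end{abstract}

\section{Introduction}

Picture drops of paint falling on a ring. A drop may run to the left, to the
right or both ways, and may change its behaviour whenever it meets an older
stain. It stops once it has painted a new length equal to its mass. Three
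features of this picture matter here:\\
$(a)$ the stain receiving the drop covers the free space progressively,\\
$(b)$ no point of the ring plays a special role,\\
$(c)$ a drop is not influenced by the stains that it has not reached.

Marckert \& Varin \cite[Theorem 1.5]{MV} discovered that these features
determine the law of the painted set. The aim of this note is to give a simpler
proof of their theorem.

\subsection{Content of the paper and organisation}

Section \ref{sec:model} defines the models, and Section \ref{sec:results}
states the universality theorem (Theorem \ref{theo:main}), followed by the
description of the process from which we derive it (Theorem \ref{theo:part}).
Earlier work is discussed in Section \ref{sec:related}. The proofs are in
Section \ref{sec:proofs}, and use no result from the cited papers. The discrete
models and the asymptotic results of \cite{MV} are not considered.

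\subsection{Valid continuous dispersion models}\label{sec:model}

\textbf{Notation.} Let $\cC=\mathbb{R}/\mathbb{Z}$. An arc $[a,b]$ runs from its
left end $a$ to its right end $b$ in the positive direction, and may be a single
point. Fix $k\ge1$ and deterministic masses $m_0,\dots,m_{k-1}\ge0$ with sum
smaller than $1$. For $B\subset\{0,\dots,k-1\}$ and $0\le j\le k$, set
\[
W(B)=\sum_{i\in B}m_i,\qquad R_j=1-(m_0+\dots+m_{j-1})>0 .
\]

The occupied set starts from $\bO0=\emptyset$. The mass $m_j$ arrives at a
uniform point $\bu_j$, independent of the past. Its relaxation is a
non-decreasing family of closed arcs $(I_j(t),0\le t\le m_j)$, and
$\bO{j+1}=\bO j\cup I_j(m_j)$. The free set is $\bF j=\cC\setminus\bO j$. Given
the past and $\bu_j$, the process $I_j$ has law $K_j(\bO j,\bu_j)$. The
probability kernels $K_j$ constitute the model. They may depend on the masses,
and $K_j(O,u)$ need only be defined for $O$ in the support of $\bO j$.

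\begin{defi}\label{def:valid}
The model is \emph{valid} if each $K_j$ has the following properties.
\begin{enumerate}[label=$(\alph*)$,itemsep=0pt]
\item \emph{Growth.} Under $K_j(O,u)$, almost surely, for all $t$, the arc
$I_j(t)$ is the connected component of $u$ in $O\cup I_j(t)$, and
$\Leb(I_j(t)\setminus O)=t$.
\item \emph{Invariance under rotation.} $K_j(O+\alpha,u+\alpha)$ is the image of
$K_j(O,u)$ under the rotation by $\alpha$.
\item \emph{Locality.} For all $O,O',u,t$, the laws of $(I_j(s),s\le t)$ under
$K_j(O,u)$ and $K_j(O',u)$ have the same restriction to the event that $O$ and
$O'$ coincide in a neighbourhood of $I_j(t)$.
\end{enumerate}
\end{defi}

\begin{rem}[About locality]
These are the conditions of \cite[Section 1.3]{MV}, where $I_j(t)$ is written
$\mathsf{IR}_j(j+t)$. Locality is phrased there as the independence of
$(I_j(s),s\le t)$ from $\bO j\setminus I_j(t)$. This cannot mean unconditional
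independence, since the latter set must avoid $I_j(t)$. It means that what lies
outside $I_j(t)$ has had no influence up to time $t$, and $(c)$ is our formal
statement of this.
\end{rem}

For example, one may push the mass to the right, split it between the two
sides, send it to the nearer end of its component, or let it cover the range of
a Brownian path. More generally, a rule which consults only the history of the
growing arc and an independent noise satisfies $(c)$, as one sees by running it
on $O$ and $O'$ with the same noise. This includes the eight examples of
\cite[Section 1.4]{MV}.

\subsection{Main universality results}\label{sec:results}

Let $\bN_j$ be the number of components of $\bF j$. For $j\ge1$ this is also the
number of components of $\bO j$. List the components at time $k$ in cyclic order
as $\bO k_0,\bF k_0,\bO k_1,\bF k_1,\dots$, with $0\in\bO k_0\cup\bF k_0$.

\begin{theo}[Marckert \& Varin]\label{theo:main}
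For every valid model, the following hold.
\begin{enumerate}[label=$(\roman*)$,itemsep=0pt]
\item The law of $(\bO k,\bF k)$ does not depend on the model.
\item This law is unchanged when the masses are permuted.
\item $\bN_k-1$ has the binomial law $\Bin(k-1,R_k)$.
\item Given $\bN_k=b$, and for an independent uniform $\theta$ in
$\{0,\dots,b-1\}$, the vector
$\bigl(\Leb(\bF k_{(i+\theta)\bmod b})/R_k,\ 0\le i<b\bigr)$ has the Dirichlet
law with parameters $(1,\dots,1)$.
\item $(\bN_j,0\le j\le k)$ is a Markov chain whose law does not depend on the
model. We have $\bN_0=\bN_1=1$ and, for $1\le j<k$ and $p_j=R_{j+1}/R_j$,%
\footnote{This agrees with \cite[Section 1.9]{MV}, except that the inequality in
the formula given there for $c=b+1$ should be reversed: when $m_j=0$, that
transition has probability $R_j$.}
\begin{equation}\label{eq:trans}
\PP(\bN_{j+1}=c\mid\bN_j=b)
=R_j\,\PP\bigl(\Bin(b,p_j)=c-1\bigr)
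+(1-R_j)\,\PP\bigl(\Bin(b-1,p_j)=c-1\bigr).
\end{equation}
\end{enumerate}
\end{theo}

The proof keeps track of which masses have merged. Let $\Pi_j$ be the partition
of $\{0,\dots,j-1\}$ in which $i$ and $i'$ share a block when $\bu_i$ and
$\bu_{i'}$ lie in the same component of $\bO j$. By $(a)$, the components of
$\bO j$ are arcs indexed by the blocks $B\in\Pi_j$, and the arc of $B$ has length
$W(B)$.

A \emph{placement} of labelled closed arcs of given lengths is a vector of left
ends which makes the arcs disjoint. The arcs are \emph{uniformly placed} if this
vector follows the normalised Lebesgue measure on the set of placements.

\begin{theo}\label{theo:part}
For every valid model, given $(\Pi_0,\dots,\Pi_j)$, the components of $\bO j$
are uniformly placed and, if $j<k$, the partition $\Pi_{j+1}$ is obtained from
$\Pi_j$ by two moves.
\begin{itemize}[itemsep=0pt]
\item \emph{Arrival:} the label $j$ joins the block $B\in\Pi_j$ with probability
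$W(B)$, or forms a new block with probability $R_j$.
\item \emph{Relaxation:} the block containing $j$ then absorbs each other block
independently with probability $m_j/R_j$.
\end{itemize}
\end{theo}

Theorems 1.8, 1.6 and 1.11 of \cite{MV} come out of the same argument, in the
following form.

\begin{cor}\label{cor}
For every partition $\pi$ of $\{0,\dots,k-1\}$, with $|\cdot|$ denoting
cardinality and $0^0=1$,
\begin{equation}\label{eq:prod}
\PP(\Pi_k=\pi)=R_k^{|\pi|-1}\prod_{B\in\pi}W(B)^{|B|-1}.
\end{equation}
The law of $(\Leb(\bF k_i),0\le i<\bN_k)$ depends only on $k$ and $R_k$. The
multiset of the lengths of the components of $\bO j$, as a process in $j$, has
the same law for all valid models.
\end{cor}

\subsection{Related works / Motivation}\label{sec:related}

Pushing unit masses to the right on a discrete circle is the parking scheme of
Konheim \& Weiss \cite{KW}. Chassaing \& Louchard \cite{CL} related it to the
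additive coalescent, and Bertoin \& Miermont \cite{BM} studied the version with
continuous masses. In the discrete setting, the insensitivity to the local rule
was established by Nadeau \cite{N} for bilateral parking procedures and by Varin
\cite{V} for the golf model. There a car stops as soon as it leaves its
component. A continuous mass may instead meet many components and react to each
of them, which is the difficulty in Theorem \ref{theo:main}.

The only earlier proof known to us is the original one
\cite[Sections 1.8 and 1.9]{MV}. It treats the free space through seven
successive principles, which involve a continuous-time Markov process described
infinitesimally, the placing of future arrivals in advance, and transfers of
mass between points. The occupied space then requires a second argument on
exchangeability and collisions, the order of the masses an appeal to
simultaneous relaxations, and the transition matrix a computation with Dirichlet
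variables. We keep two ideas from that proof: to measure positions by free
length, and to propagate uniformity from one step to the next. The other steps
are replaced by Lemma \ref{lem:window}, whose proof does not look at collisions.

Our tools have precedents. Lemma \ref{lem:coord} is the classical change of
variables for hard rods, as in Tonks \cite{T}. Lemma \ref{lem:window} is a
labelled form of the principle explained around \cite[Lemma 1.18]{MV}, with a
different proof. It is also an analogue, for a sample of fixed size, of the
Markov property of Poisson processes at stopping sets (see Zuyev \cite{Z}, Last,
Peccati \& Yogeshwaran \cite{LPY}, Last \& Molchanov \cite{LM}). Khezeli
\cite{K} proves that property by testing only points outside the stopping set,
as we do. He adds points using the Mecke formula, whereas we move them, since
the model need not be defined for another total mass. For an induction showing
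that a cyclic order stays uniform given a labelled partition, in a discrete
model, see Rahat, Riad \& Hasan \cite[Section 5]{RRH}. Factorisations over
blocks, as in \eqref{eq:prod}, appear in \cite{MV,N}. That \eqref{eq:prod} sums
to $1$ is an identity of Cayley--Hurwitz type (see Pitman \cite{P}), which we do
not need.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{theo:part}}

\step{(A) Free coordinates.}
Consider a placement $(a_0,\dots,a_n)$ of arcs with lengths
$\ell_0,\dots,\ell_n$, leaving a free length $R>0$. For $i\ge1$, the \emph{free
coordinate} $x_i$ of arc $i$ is the free length met when going from arc $0$ to
arc $i$ in the positive direction.

\begin{lem}\label{lem:coord}
The arcs are uniformly placed if and only if $(a_0,x_1,\dots,x_n)$ is uniform on
$\cC\times(0,R)^n$.
\end{lem}

\begin{proof}
Placements correspond bijectively to the points of $\cC\times(0,R)^n$ with
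distinct $x_i$, through
\begin{equation}\label{eq:coord}
a_i=a_0+\ell_0+x_i+\sum_{h\ge1:\ x_h<x_i}\ell_h .
\end{equation}
Once $a_0$ and the order of the $x_i$ are fixed, this is a translation. Hence the
bijection preserves Lebesgue measure.
\end{proof}

\step{(B) A shrinking window.}
Let $0\le m<R$, and let $X=(X_1,\dots,X_n)$ be uniform on $(0,R)^n$. Let
$(\beta_t,0\le t\le m)$ be a random path with $\beta_0=0$, such that the
intervals
\[
V_t=(\beta_t,\ \beta_t+R-t)
\]
decrease with $t$. Write $\PP_x$ for the law of $\beta$ given $X=x$. We call
$\beta$ \emph{local} if, for all $t$ and all $x,x'$ outside a fixed null set, the
laws of $(\beta_s,s\le t)$ under $\PP_x$ and $\PP_{x'}$ have the same restriction
to the event
\begin{equation}\label{eq:local}
\bigl\{x_i\in V_t\text{ and }x_i'\in V_t\text{ for every $i$ such that }
x_i\ne x_i'\bigr\}.
\end{equation}

\begin{lem}\label{lem:window}
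If $\beta$ is local, the events $\{X_i\in V_m\}$ are independent, each of
probability $1-m/R$. Given which of them occur, the corresponding variables
$X_i-\beta_m$ are independent and uniform on $(0,R-m)$.
\end{lem}

\begin{proof}
Fix a non-empty $J\subset\{1,\dots,n\}$ and write $X_J=(X_i,i\in J)$. We claim
that, for $t\le m$ and every Borel set $E\subset(0,R-t)^J$,
\begin{equation}\label{eq:flat}
\PP(X_J-\beta_t\in E)=\Leb(E)/R^{|J|},
\end{equation}
where $\beta_t$ is subtracted from each coordinate.

Let $\varepsilon=(R-m)/3$ and $0\le s\le t\le\min(s+\varepsilon,m)$. Remove a
length $\varepsilon$ from each end of $V_s$. The remaining open interval $H_s$
has deterministic length $R-s-2\varepsilon>0$. It is contained in $V_t$, because
$V_t$ is a subinterval of $V_s$ shorter by at most $\varepsilon$. So, for
$y,y'\in(0,R)^J$, the event
\[
G=\{y-\beta_t\in E,\ y'\in H_s^J\}
\]
forces $y,y'\in V_t^J$, and it depends on $\beta$ only up to time $t$. Denoting by
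$z$ the coordinates outside $J$, locality gives, for almost every $(y,y',z)$,
\[
\PP_{(y,z)}(G)=\PP_{(y',z)}(G).
\]
Integrate over $(y,y',z)$, starting with $y'$ on the left and with $y$ on the
right. After division by $R^n$,
\[
\PP(X_J-\beta_t\in E)\,(R-s-2\varepsilon)^{|J|}=\Leb(E)\,\PP(X_J\in H_s^J).
\]
Thus $X_J-\beta_t$ has a constant density on $(0,R-t)^J$, and the constant is the
same for all $t\in[s,\min(s+\varepsilon,m)]$. It equals $R^{-|J|}$ at $t=0$.
Taking $s=0,\varepsilon,2\varepsilon,\dots$ proves \eqref{eq:flat}.

Now set $Y_i=X_i-\beta_m$ if $X_i\in V_m$, and $Y_i=\dagger$ otherwise. The events
$\{Y_i\in E_i\}$, for Borel sets $E_i\subset(0,R-m)$, form a $\pi$-system
generating $\sigma(Y_i)$. By \eqref{eq:flat},
$\PP(Y_i\in E_i\text{ for all }i\in J)=\prod_{i\in J}(\Leb(E_i)/R)$ for every $J$.
Hence the $Y_i$ are independent, with density $1/R$ on $(0,R-m)$, which is the
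statement.
\end{proof}

\step{(C) Arrival.}
We prove Theorem \ref{theo:part} by induction on $j$. At time $0$ there is no arc
to place. Condition on $(\Pi_0,\dots,\Pi_j)$, and assume that the components of
$\bO j$ are uniformly placed.

Whatever the placement, $\bu_j$ falls in the arc of $B$ with probability $W(B)$,
and in $\bF j$ with probability $R_j$. This is the arrival move. Condition also
on its outcome. If $\bu_j$ falls in the arc of $B$, the placement is still
uniform, and the position of $\bu_j$ within that arc is independent of it. If
$\bu_j$ is free, regard $\{\bu_j\}$ as an additional arc. We have then conditioned
exactly on its being disjoint from the others, so the enlarged family is
uniformly placed.

In both cases, give the number $0$ to the arc containing $\bu_j$, and number the
others $1,\dots,n$ in the order of their smallest labels. Let $X$ be their vector
of free coordinates, and let $v=\bu_j-a_0$. By Lemma \ref{lem:coord}, the
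variables $a_0$, $v$, $X$ are independent, $a_0$ is uniform on $\cC$, and $X$ is
uniform on $(0,R_j)^n$.

\step{(D) Relaxation.}
Take $R=R_j$ and $m=m_j$. Let $\beta_t$ be the free length covered by $I_j(t)$ to
the right of arc $0$, so that $t-\beta_t$ is covered to its left. Both quantities
are non-decreasing, so $V_t$ decreases. By $(a)$, arc $i$ is disjoint from
$I_j(t)$ if $X_i\in V_t$, and contained in it otherwise. Explicitly,
\begin{equation}\label{eq:arc}
I_j(t)=\Bigl[\,a_0-(t-\beta_t)-\sum_{i:\,X_i\ge\beta_t+R-t}\ell_i\ ,\ \
a_0+\ell_0+\beta_t+\sum_{i:\,X_i\le\beta_t}\ell_i\,\Bigr].
\end{equation}

Fix $(a_0,v)$ and two values $x,x'$ of $X$. By \eqref{eq:arc}, a path
$(\beta_s,s\le t)$ in the event \eqref{eq:local} encodes the same path
$(I_j(s),s\le t)$ for $x$ as for $x'$. By \eqref{eq:coord}, the arcs contained in
$I_j(t)$ have the same positions in both configurations. The other arcs are at
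positive distance from $I_j(t)$. So $(c)$ shows that $\beta$ is local, given
$(a_0,v)$.

By Lemma \ref{lem:window}, the arcs $1,\dots,n$ are absorbed independently with
probability $m_j/R_j$. This is the relaxation move. Moreover, given its outcome,
the variables $X_i-\beta_m$ of the surviving arcs are independent and uniform on
$(0,R_{j+1})$. These variables are the free coordinates of the components of
$\bO{j+1}$, when $I_j(m)$ is taken as arc $0$.

Finally, by $(b)$, the law of $\beta$ given $(a_0,v,X)$ does not depend on $a_0$,
so $a_0$ is independent of $(X,\beta)$. By \eqref{eq:arc}, the left end of
$I_j(m)$ is $a_0$ minus a function of $(X,\beta)$. It is therefore uniform on
$\cC$ and independent of $(X,\beta)$. By Lemma \ref{lem:coord}, the components of
$\bO{j+1}$ are uniformly placed given the outcomes of the two moves. These
outcomes determine $\Pi_{j+1}$, and the induction is complete. \qed

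\subsection{Proof of Theorem \ref{theo:main} and Corollary \ref{cor}}

\step{Point $(i)$.}
Theorem \ref{theo:part} gives the law of $\Pi_k$, and that of $\bO k$ given
$\Pi_k$, without reference to the model.

\step{Points $(v)$ and $(iii)$.}
Let $j\ge1$. After the arrival move, the number of blocks not containing $j$ is
$\bN_j-1+\xi_j$, where $\xi_j$ is a Bernoulli variable of parameter $R_j$,
independent of $(\Pi_0,\dots,\Pi_j)$. Each of these blocks survives independently
with probability $1-m_j/R_j=p_j$, and $\bN_{j+1}-1$ counts the survivors. This
proves the Markov property and \eqref{eq:trans}. If $\bN_j-1$ has law
$\Bin(j-1,R_j)$, then $\bN_j-1+\xi_j$ has law $\Bin(j,R_j)$, and $\bN_{j+1}-1$ has
law $\Bin(j,R_jp_j)=\Bin(j,R_{j+1})$. Since $\bN_1=1$, this proves $(iii)$.

\step{Point $(iv)$.}
Given $\Pi_k$, with $b$ blocks, the block of the component $\bO k_\theta$ is
uniform and independent of the placement. Take this component as arc $0$ in Lemma
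\ref{lem:coord}. The successive free lengths are then the spacings of $b-1$
independent uniform points of $(0,R_k)$. Divided by $R_k$, they have the
Dirichlet law with parameters $(1,\dots,1)$.

\step{Formula \eqref{eq:prod} and point $(ii)$.}
Call \emph{history} a list of outcomes for all the moves. In a history, let $d_j$
be the number of blocks absorbed at step $j$. Set $w_j=W(B)$ if $j$ joins the
block $B$ on arrival, and $w_j=1$ if it forms a new block. The numbers of other
blocks in these two cases are $|\Pi_j|-1$ and $|\Pi_j|$, and $|\Pi_{j+1}|-1$ of
them survive. In both cases, step $j$ therefore has probability
\[
w_j\,m_j^{d_j}\;R_{j+1}^{|\Pi_{j+1}|-1}\big/R_j^{|\Pi_j|-1}.
\]
The product telescopes and $R_0=1$, so a history ending at $\pi$ has probability
$R_k^{|\pi|-1}\prod_jw_jm_j^{d_j}$. Blocks never split. Such a history thus
amounts to a choice, for each $B\in\pi$, of a history on the labels of $B$ ending
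in a single block. Summing over these choices,
\[
\PP(\Pi_k=\pi)=R_k^{|\pi|-1}\prod_{B\in\pi}q(B),
\]
where $q(B)$ is the sum of $\prod_{j\in B}w_jm_j^{d_j}$ over the single-block
histories on $B$. Apply this formula to the chain of partitions run with the
masses $(m_i,i\in B)$ alone. It says that $q(B)$ is the probability that this
chain ends in one block, which is $W(B)^{|B|-1}$ by the proof of $(iii)$. This
gives \eqref{eq:prod}. Neither \eqref{eq:prod} nor the uniform placement refers
to the order of the labels, and $(ii)$ follows. Theorem \ref{theo:main} is
proved. \qed

\step{End of the proof of Corollary \ref{cor}.}
Condition on $\Pi_k$, with $b$ blocks, and let $(g_0,\dots,g_{b-1})$ be the free
lengths read from the arc of a block $B$. By Lemma \ref{lem:coord}, given these
lengths, that arc is $\bO k_0$ with probability $W(B)+g_0$. Summing over $B$, the
vector $(\Leb(\bF k_i),0\le i<b)$ has density $1-R_k+bg_0$ with respect to the
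Dirichlet law scaled by $R_k$. With $(iii)$, this proves the second assertion.
The last one holds because the lengths at time $j$ are the $W(B)$ for
$B\in\Pi_j$. \qed

\section*{Conclusion}

In free coordinates, a dispersion rule only decides where a window of prescribed
length lies. By Lemma \ref{lem:window}, a local decision has no effect on the law
of what is seen in the window. What remains is a finite Markov chain on
partitions, whose transitions involve the masses alone.

\appendix
\section{Table of notation}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Notation & Meaning & Defined in\\
\hline
$W(B)$, $R_j$ & mass of a block, free length at time $j$
 & Section \ref{sec:model}\\
$\bO j$, $\bF j$, $I_j(t)$ & occupied set, free set, growing arc
 & Section \ref{sec:model}\\
$\bN_j$, $\Pi_j$ & number of free components, partition of the labels
 & Section \ref{sec:results}\\
$X_i$, $V_t$, $\beta_t$ & free coordinates, uncovered window, its left end
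 & Section \ref{sec:proofs}\\
\hline
\end{tabular}
\end{center}

\end{document}
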